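\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\es}{\mathbb E}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Her}{\mathcal H}
\newcommand{\core}{\mathfrak C}
\newcommand{\OR}{\mathsf{ord}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\om}{\omega}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
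\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}
\newtheorem*{sclm*}{Subclaim}

\title{Simultaneous comparison of mice and background constructions via coarse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a family of fine structural mice be given, together with a family of fully backgrounded $L[\es]$-constructions, each computed in its own iterable coarse premouse. We compare them all at once, iterating the mice finely and the background universes coarsely. For reasonable constructions, we prove that this succeeds if there is only one construction, or all are exact, or all are maximal. We then show that two strongly reasonable constructions need not be comparable, and that the demand on the strength of background extenders cannot be dropped even when there is only one construction.
\end{abstract}

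\section{Introduction}

Let $\CC$ and $\DD$ be fully backgrounded $L[\es]$-constructions, computed in iterable coarse premice $R$ and $S$. We would like to iterate $R$ and $S$ until the last model of one construction is an initial segment of a model of the other. More generally, we would like to compare any number of constructions and mice in this way.

Schlutzenberg and Steel \cite{SS} did this for one mouse and one construction, assuming that the mouse is \emph{typical} and the construction \emph{reasonable}. They note that the second assumption is probably not optimal, and they defer the case of two constructions to a later paper. We know of no published treatment of that case.

Theorem \ref{thm:main} compares an arbitrary family of mice with one construction, or with a family of \emph{exact} constructions, or with a family of \emph{maximal} ones. It contains the theorem of \cite{SS}, under a formally weaker form of reasonableness (Remark \ref{rem:SS}).

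One would prefer to assume nothing about the constructions. In \S\ref{sec:examples} we show that this is impossible, for two separate reasons. First, two strongly reasonable constructions can be incomparable, however their universes are iterated (Theorem \ref{thm:two}). Second, a mouse and an unreasonable construction can be incomparable by trees which use the background extenders of the construction (Theorem \ref{thm:weak}). We do not know whether the second example can be made to exclude all coarse trees.

Three ingredients are adapted from \cite{SS}: the cardinal-by-cardinal descent, the notion of validity, and the proof that reasonableness keeps generators from being moved. Typicality is unnecessary by Schlutzenberg's later condensation theorem \cite{fsfni}. Our treatment of maximal constructions is modelled on the familiar proof that such a construction does not move when compared with a mouse; see \cite[\S11]{scales}. There are two main new points. We rebuild the fine trees at every stage, which replaces the retraction of extenders in \cite{SS}. And for exact constructions we look finitely many ultrapowers ahead on each coarse side before committing to any of them.

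\medskip
\emph{Notation \& Definitions:} Premice are as in \cite{outline}, so they have no superstrong extenders. Everything relativizes to a real, which we suppress. We write $P|\alpha$ for the segment of $P$ of height $\alpha$, $P||\alpha$ for its passive version, $F^P$ for the active extender, and $\nu(F)$ for the natural length of $F$. Cores are unsquashed, and cardinals are infinite. If $\mu$ is the largest cardinal or the height of $P$, then $(\mu^+)^P=\OR^P$. If $P$ has a largest cardinal, then $\lambda(P)$ is its largest limit cardinal and $\eta(P)=(\lambda(P)^+)^P$.

For a passive $S$ with largest cardinal $\mu$, we write $S\sq P$ iff $S=P||\OR^S$ and $\mu$ is a cardinal of $P$. For active $N,N'$ and $\nu=\nu(F^N)$, we write $N\prec N'$ iff either $N\pins N'$, or $N'|\nu$ is active and $N\pins\Ult(N'|\nu,F^{N'|\nu})$. These are the two alternatives of the initial segment condition (ISC).

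Coarse premice and trees on them are as in \cite{it}. Extenders are short, and $\rho(E)$ is the largest $\rho$ such that $V_\rho\sub\Ult(V,E)$. In a coarse tree we have $\crit(E_\alpha)<\rho(E_\delta)$ whenever $\pred(\alpha+1)\leq\delta<\alpha$.

\section{Main result}

\begin{dfn}[Construction]\label{dfn:con}
Work in a coarse premouse $(V,\delta)$. A \emph{construction} is a sequence $\CC=\langle N_\xi,E^*_\xi\rangle_{\xi\leq\Lambda}$, where $\Lambda\leq\delta$, $N_0$ is the least premouse, lim infs are taken at limits, and for $\xi<\Lambda$ either
\begin{itemize}
\item $N_{\xi+1}=\J_1(\core_\om(N_\xi))$, or
\item $N_\xi$ is passive and $N_{\xi+1}=(N_\xi,F)$, where $F\rest\nu(F)\sub E^*_{\xi+1}\in V_\delta$.
\end{itemize}
The $N_\xi$ are the \emph{models} of $\CC$, and in the second case $E^*_{\xi+1}$ is the \emph{background} of $N_{\xi+1}$. As in \cite{SS}, the models are taken to satisfy solidity, universality and condensation.

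Let $N$ be an active model with background $E$.
\begin{itemize}
\item[(a)] $N$ is \emph{weakly reasonable} iff the following holds for all $\kappa<\nu(F^N)$. If $\Ult(V,E)$ has an extender $E'$ with critical point $\kappa$, and an active premouse $N'$ with $N'||\eta(N)=N||\eta(N)$ and $F^{N'}\rest\nu(F^{N'})\sub E'$, then $\kappa<\rho(E)$.
\item[(b)] $N$ is \emph{exact} iff the largest cardinal of $N$ is a cardinal of $i_E(N)$.
\end{itemize}
We apply these adjectives to $\CC$ when they hold of all its active models.

An extender $E$ \emph{certifies} an active premouse $N$ iff $F^N\rest\nu(F^N)\sub E$ and there is an inaccessible $\iota$ with $\nu(F^N)<\iota\leq\rho(E)$.
\begin{itemize}
\item[(c)] $\CC$ is \emph{maximal} iff each background certifies its model, and $N_{\xi+1}=(N_\xi,F)$ whenever $\xi<\Lambda$, $N_\xi$ is passive, and $(N_\xi,F)$ is a premouse certified by an extender in $V_\delta$.
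\end{itemize}
\end{dfn}

\begin{rem}
Reasonableness in \cite{SS} has the same conclusion as (a) and a weaker antecedent, so it implies (a). It follows in turn from \emph{strong reasonableness}, which says that $\rho(E)$ exceeds every inaccessible of $N$ below $\nu(F^N)$.

Exactness is automatic unless $\nu(F^N)$ is a successor cardinal of $N$, and it holds whenever $F^N\rest(\nu(F^N)+1)\sub E$. The construction of \cite[\S11]{fsit}, run with certifying extenders in an iterable universe, is maximal, by the uniqueness of the next extender (\cite[\S9]{fsit}, \cite[\S5]{extmax}).
\end{rem}

\begin{dfn}
Let $\CC$ be a construction of $R$. A \emph{$\CC$-tree} is a coarse tree on $R$ in which each $E_\alpha$ is the background of a specified model of $i_{0,\alpha}(\CC)$. That model is the \emph{exit premouse} at $\alpha$, and $F_\alpha$ denotes its active extender. The tree is \emph{standard} iff $\pred(\alpha+1)$ is always the least $\gamma$ such that
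\[\crit(E_\alpha)<\rho(E_\delta)\ \text{ and }\ \crit(E_\alpha)\leq\nu(F_\delta)\quad\text{for all }\delta\in[\gamma,\alpha).\]
If the tree has a last model, its \emph{final construction} is the image of $\CC$ there. In a fine tree, the exit premouse at $\alpha$ is $M_\alpha|\lh(E_\alpha)$. In either kind of tree, $\lambda(E_\alpha)$ denotes $\lambda$ of the exit premouse.
\end{dfn}

The next definition is needed only for part (c) of the theorem, which makes a code for the trees generic.

\begin{dfn}
Let $\Tt\lceil\delta$ be the longest initial segment of $\Tt$ which uses only extenders $E$ with $\lambda(E)<\delta$. Given a function $\Phi$ and a sequence $\vec\Tt=\langle\Tt_i\rangle_i$ of trees, put
\[B(\vec\Tt)=\{(e,\delta,\gamma)\in\OR^3\mid(e,\gamma)\in\Phi(\delta,\langle\Tt_i\lceil\delta\rangle_i)\}.\]
Note that $B(\vec\Tt)\cap\sigma^3$ is unchanged if we append extenders $E$ with $\lambda(E)\geq\sigma$.

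Let $A\sub\OR$ and $B\sub\OR^3$. A premouse $P$ is \emph{$(A,B)$-valid at $\sigma$} iff, for every active $N\ins P$ such that $\nu(F^N)=\sigma$ is inaccessible in $N$, we have $A\sub\sigma$ and $(A,B\cap\sigma^3)$ satisfies the extender algebra axioms
\[\textstyle\bigvee\vec\varphi\ \leftrightarrow\ \bigvee i_{F^N}(\vec\varphi)\rest\sigma\]
induced by $F^N$. As in \cite{SS}, the algebra has a generator for each finite sequence of ordinals. $P$ is \emph{$(A,B)$-valid} iff it is valid at each of its cardinals.
\end{dfn}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\upsilon$ be a cardinal. Let a set of at most $\upsilon$ \emph{sides} be given, each of them \emph{fine} or \emph{coarse}, and at least one of them coarse.

For fine $i$, let $M_i\in\Her_{\upsilon^+}$ be an $m_i$-sound premouse with an $(m_i,\upsilon^++1)$-strategy $\Sigma_i$. For coarse $i$, let $\CC_i$ be a weakly reasonable construction of a coarse premouse $R_i\in\Her_{\upsilon^+}$, and let $\Sigma_i$ be a $(\upsilon^++1)$-strategy for $\CC_i$-trees. Suppose that one of the following holds:
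\begin{itemize}
\item[(I)] there is just one coarse side;
\item[(II)] every $\CC_i$ is exact;
\item[(III)] every $\CC_i$ is maximal.
\end{itemize}
Let $A$ be a bounded subset of $\upsilon^+$, and let $\Phi$ be any function.

Then there are a premouse $P$ and trees $\Tt_i$ via $\Sigma_i$, of successor lengths $<\upsilon^+$, with $\Tt_i$ $m_i$-maximal for fine $i$ and a standard $\CC_i$-tree for coarse $i$, such that:
\begin{itemize}
\item[(a)] $P$ is an initial segment of the last model of each fine tree, and of some model of each final construction. Under (I) or (III), $P$ is itself a model of each final construction.
\item[(b)] For some $i$, either $i$ is coarse and $P$ is the last model of its final construction, or $i$ is fine, $P$ is the last model of $\Tt_i$, and the main branch of $\Tt_i$ does not drop in model.
\item[(c)] $P$ is $(A,B(\vec\Tt))$-valid.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:SS}
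To recover the main theorem of \cite{SS}, apply (I) with one fine side, obtaining a fine tree $\Tt$ and a coarse tree $\Uu$.

That theorem is phrased in terms of a core $\core_k(P)$. If this differs from $P$, truncate $\Tt$ at the node of its main branch where $\core_k(P)$ appears. The discarded extenders $E$ have $\lambda(E)\geq\rho_k^P$, so validity is retained at all cardinals $\leq\rho_k^P$.

Now pad $\Tt$ and $\Uu$ to a common length, listing their extenders in order of $\lambda(E)$, with coarse ones first in a tie. The resulting pair is neat in the sense of \cite{SS}. The part of its neat code attached to $\delta$ depends only on $\Tt\lceil\delta$ and $\Uu\lceil\delta$, so the code is $B(\Tt,\Uu)$ for a suitable $\Phi$.

Finally, standard trees obey the predecessor rule of \cite{SS}, and so have the properties in its clause (c)(ii). For (c)(i), first replace the backgrounds by the restrictions $F^*$ defined there. Weak reasonableness passes to these, by the factor maps and Lemma \ref{lem:factor}.
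\end{rem}

We will use the following standard facts about a model $N$ of a construction; they are also used in \cite{SS}.
\begin{itemize}
\item[(F1)] Suppose $q\pins N$ and $\rho=\rho_\om^q$ is a cardinal of $N$. Then there is an earlier model $N_\xi$ with $\core_\om(N_\xi)=q$ and $N_{\xi+1}=\J_1(q)$. We call the first such model the \emph{resurrection} of $q$. It agrees with $q$ strictly below $(\rho^+)^q=(\rho^+)^{N_\xi}$.
\item[(F2)] The resurrection of $q$ equals $q$ if $\rho=\OR^q$, or if $q$ is type 3 with $\nu(F^q)=\rho$, or if $\rho$ is the largest cardinal of the resurrection.
\item[(F3)] Suppose $q\pins N$, $H$ is sound, $\pi:H\to q$ is elementary, $\crit(\pi)=\rho_\om^H$, and $q|\crit(\pi)$ is passive. Then $H\pins q$.
\end{itemize}

The first of our three lemmas is a version of the results of \cite{thesis} on partial measures.

\begin{lem}\label{lem:partial}
Let $N'$ be an active segment of a model of an $m$-maximal tree on an $(m,\om_1+1)$-iterable premouse, and let $\kappa=\crit(F^{N'})$. Let $N$ be type 1, with critical point $\kappa$ and $\nu=\nu(F^N)<(\kappa^+)^{N'}$. If $N|\nu=N'||\nu$ and $F^N\rest\nu\sub F^{N'}$, then $N\prec N'$.
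\end{lem}
\begin{proof}
By the ISC we may assume that $N'$ is type 1. By weak amenability, every such $N$ belongs to $N'|(\kappa^+)^{N'}$. So the assertion is $\Pi_1$ over $N'$ and is preserved under iteration, and we may assume that $N'$ is itself $(0,\om_1+1)$-iterable.

The factor map restricts to a $\Sigma_0$-elementary map $N\to N'$ with critical point $\nu$. Also $N\in N'$, $\rho_1^N\leq\nu$, and $N$ is $\nu$-sound. Under these hypotheses, the condensation theorem \cite[Theorem 1.1]{fsfni} says that $N\prec N'$, or $N$ is type 2, or $N$ is an ultrapower by a type 1 extender of length $(\nu^+)^N$. The last is impossible because $(\nu^+)^N=\OR^N$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $N$ be an active model with background $E$, let $\kappa=\crit(E)$, and let $Y=i_E(N|\kappa)$. Then $N||\eta(N)\sq Y$. If $N$ is exact, then $N||\OR^N\sq Y$.
\end{lem}
\begin{proof}
Let $\mu$ be the largest cardinal of $N$. The factor map $j:i_{F^N}(N|\kappa)\to Y$ is the identity below $\nu(F^N)\geq\mu$, and $N||\OR^N$ is a cardinal segment of its domain. If $j(\mu)=\mu$, then $j$ is the identity below $\OR^N$ and we are done. So suppose $\crit(j)=\mu$.

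If $\mu$ is a successor cardinal of $N$, then $\eta(N)\leq\mu$, which gives the first assertion. In this case $\mu$ is not a cardinal of $Y$, so $N$ is not exact.

If $\mu$ is a limit cardinal of $N$, then it is a cardinal of $Y$. Apply (F3) to $j\rest H$, for each $H\pins N$ projecting to $\mu$.
\end{proof}

\begin{lem}\label{lem:tree}
In a coarse tree, suppose that $\gamma<\chi$ and $\zeta<i_{E_\delta}(\crit(E_\delta))$ for all $\delta\in[\gamma,\chi)$. Then only finitely many $E_\delta$ with $\delta\geq\gamma$ and $\crit(E_\delta)\leq\zeta$ are used along the branch to $\chi$. Moreover, $V_{\zeta+1}^{M_\chi}\sub\Ult(M_\gamma,E_\gamma)\sub M_\gamma$.
\end{lem}
\begin{proof}
Each such extender moves $\zeta$, so infinitely many would make $M_\chi$ illfounded. The inclusion follows by induction on $\chi$. At limits use the first assertion. At successors use that $M_{\delta+1}$ and $\Ult(M_\delta,E_\delta)$ agree through $i_{E_\delta}(\crit(E_\delta))+1$.
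\end{proof}

\begin{dfn}[Trace]\label{dfn:trace}
Let $Q$ be a passive premouse. The \emph{trace} of a construction $\CC$ along $Q$, if it exists, assigns a model $\CC(\mu)$ to each $\mu$ which is a cardinal or the height of $Q$.

Let $\CC(\om)$ be the last model of $\CC$. Given a cardinal $\mu$ of $Q$, let $\theta=(\mu^+)^Q$. We require that $\CC(\mu)||\theta=Q||\theta$. If $\theta=(\mu^+)^{\CC(\mu)}$, put $\CC(\theta)=\CC(\mu)$. Otherwise the trace \emph{drops at $\mu$ to} the least $q\pins\CC(\mu)$ with $\OR^q\geq\theta$ and $\rho_\om^q=\mu$, and $\CC(\theta)$ is the resurrection of $q$. Each drop lowers the index of the model, so there are only finitely many. At limits we take the eventual value.
\end{dfn}

\begin{rem}\label{rem:transfer}
If $Q\sq Q'$, then a trace along $Q'$ yields one along $Q$, and the two coincide up to the largest cardinal of $Q$.

Also, let $i:M\to M'$ be elementary, let $\kappa\leq\crit(i)$ be inaccessible in $M$, and let $X\in M$ be passive of height $\kappa$. If $\CC\in M$ has a trace along $X$, then $i(\CC)$ has a trace along $i(X)$ with exactly the same drops. This is because the finite set of drops lies in $V_\kappa^M$.
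\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix one of the cases (I)--(III), choosing (II) only if the others fail. Suppose toward a contradiction that there are no trees as desired. We will build trees of length $\upsilon^+$ and then reflect.

A \emph{configuration} is a choice, for each coarse $i$, of a standard $\CC_i$-tree via $\Sigma_i$ of successor length $<\upsilon^+$. We first analyse a single configuration, building the fine trees as we go.

\begin{dfn}[Descent]
The \emph{descent} of a configuration proceeds through \emph{steps} $\mu$. At step $\mu$ we have, for each fine $i$, a tree $\Tt_i$ via $\Sigma_i$ of successor length whose extenders have lengths $\leq\mu$. We also have a \emph{current model} $P_i$ for each side. This is a segment of the last model of $\Tt_i$ if $i$ is fine, and a model of the final construction if $i$ is coarse. The premice $P_i|\mu$ are equal and passive, and $\mu$ is a cardinal or the height of each $P_i$.

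We start at $\mu=\om$, with trivial fine trees, and with $P_i$ equal to $M_i$ or to the last model of the final construction. Step $\mu$ runs as follows.
\begin{itemize}
\item[(D1)] If some $P_i$ has height $\mu$, the descent \emph{halts} with output $P_i$.
\item[(D2)] Otherwise, compute $B$ from the present trees. Let $\theta$ be the supremum of $\OR^q+\om$ over all $q$ which are proper segments of every $P_i$, have $\rho_\om^q=\mu$, and are $(A,B)$-valid at $\mu$. (One such $q$ is $P_i|\mu$.) The step \emph{forms} the premouse $S=P_i||\theta$. This is independent of $i$, has largest cardinal $\mu$, and is valid at $\mu$.

If $\theta=(\mu^+)^{P_i}$, put $P_i'=P_i$. Otherwise side $i$ \emph{drops at $\mu$ to} the least $q\pins P_i$ with $\OR^q\geq\theta$ and $\rho_\om^q=\mu$. Then $P_i'=q$ if $i$ is fine, and $P_i'$ is the resurrection of $q$ if $i$ is coarse. In all cases $S\sq P_i'$ and $\theta=(\mu^+)^{P_i'}$. So $P_i'|\theta$ is active only if it equals $P_i'$.
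\item[(D3)] If the $P_i'$ are all equal, active of height $\theta$, and valid at $\mu$, the descent \emph{halts} with output $P_i'$. Failing this, if $P_i'|\theta$ is active for some coarse $i$, the descent is \emph{stuck at $S$}.

Otherwise we go on to step $\theta$. Each fine side for which $P_i'|\theta$ is active appends that extender to $\Tt_i$, and takes the new last model as its current model. Every other side takes $P_i'$.
\end{itemize}
At a limit step, any $\Tt_i$ of limit length is extended by $\Sigma_i$, and $P_i$ is its new last model. The other current models are eventually constant, and we take their eventual values.
\end{dfn}

Since there is a coarse side, the descent halts or gets stuck at some step below $\upsilon^+$. The current models of a coarse side form a trace. The behaviour of a fine side is determined by the premice formed. Validity at $\mu$ is vacuous unless $\mu$ is a limit cardinal, and in that case later steps do not change $B\cap\mu^3$. We also have:
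\begin{equation}\tag{$\dagger$}
\text{If all sides drop at $\mu$ to the same $q$, then the descent is stuck at step $\mu$.}
\end{equation}
Indeed, such a $q$ is not valid at $\mu$, by the definition of $\theta$. A segment witnessing this projects to $\mu$ and has height $\geq\theta$, so it is $q$. Thus $q$ is type 3 with $\nu(F^q)=\mu$, and by (F2) every $P_i'$ equals $q$.

\begin{clm}\label{clm:halt}
No descent halts.
\end{clm}
\begin{proof}
Suppose a descent halts with output $P$. We show that (a)--(c) hold. If it halts by (D3), regard the $P_i'$ as the current models.

Each current model either equals $P$ or has $P$ as a cardinal proper segment. By (F1) and (F2), $P$ is a model of each final construction. So (a) holds, and (c) is immediate. Suppose (b) fails, and let $i$ be any side with current model $P$. We claim that $\rho=\rho_\om^P<\OR^P$ and that $i$ dropped at $\rho$ to $\core_\om(P)$.

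If $i$ is coarse, or if $P$ is a proper segment of the last model of $\Tt_i$, consider the last drop of side $i$; the claim is then clear. Otherwise the main branch of $\Tt_i$ drops in model. Let its last such drop be to $q\pins M_\varepsilon^{\Tt_i}$. Then $q=\core_\om(P)$, $(\rho^+)^q=(\rho^+)^P$, and $\rho<\lh(E_\varepsilon)\leq\OR^q$.

The lengths of earlier extenders are cardinals of $M_\varepsilon^{\Tt_i}$ below $\OR^q$, so they are $\leq\rho$. Hence at step $\rho$ the last model of the tree was $M_\varepsilon^{\Tt_i}$. The current model at that step was either this model, or a segment of it of height $>\rho$ projecting below $\rho$. Since $\rho$ is a cardinal of $q$, in both cases $q$ was a proper segment of the current model. Step $\rho$ formed $P||(\rho^+)^P$, so side $i$ dropped to $q$, as claimed.

As $\rho_\om^P<\OR^P$, $P$ is not a cardinal proper segment of any premouse. So $P$ is the current model of every side. Thus all sides dropped at $\rho$ to $\core_\om(P)$, contradicting $(\dagger)$.
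\end{proof}

We now define configurations $\langle\Uu_i^\alpha\rangle_i$ through \emph{stages} $\alpha<\upsilon^+$. We start with trivial trees. At limit stages we take unions, and extend by $\Sigma_i$ any tree of limit length.

Consider stage $\alpha$. By Claim \ref{clm:halt} the descent is stuck, say at $S_\alpha$. Let $\theta_\alpha$ be the height of $S_\alpha$, let $\mu_\alpha$ be its largest cardinal, and let $\lambda_\alpha=\lambda(S_\alpha)$. Put
\[\sigma_\alpha=\begin{cases}\mu_\alpha&\text{in case (II),}\\ \lambda_\alpha&\text{in cases (I) and (III),}\end{cases}
\qquad Q_\alpha=S_\alpha||(\sigma_\alpha^+)^{S_\alpha}.\]
We will see that $Q_\alpha$ is the part of $S_\alpha$ which is now permanent.

Each coarse side $i$ has a list of \emph{states} at stage $\alpha$, the first being $\Uu_i^\alpha$. By a trace of a state we mean a trace of its final construction. If the trace of a state along $S_\alpha$ ends in an active model, we obtain the next state by appending the background of that model, with the standard predecessor.

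In cases (I) and (III) we do this only to the first state, so the list has length at most $2$, and $\Uu_i^{\alpha+1}$ is its last entry.

In case (II) we continue the list as long as possible; it will be finite. Let $N$ be active with passive part $S_\alpha$. A state \emph{shows} $N$ iff $N$ is a segment of the model which its trace assigns to $\mu_\alpha$. It shows $N$ \emph{properly} iff $N$ is a proper segment of that model. By (F2), a state whose trace ends in $N$ shows $N$. A fine side is regarded as having a single state, which shows $N$ (properly) iff $N$ is a (proper) segment of its current model at step $\mu_\alpha$.

Call $N$ a \emph{candidate} iff it is valid at $\mu_\alpha$ and every side has a state which shows it properly. Fix a coarse side $i_0$ once and for all.
\begin{itemize}
\item If there is a candidate, choose the one which side $i_0$ shows properly at the earliest state. For each coarse $i$, let $\Uu_i^{\alpha+1}$ be its first state which shows that candidate properly.
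\item If there is no candidate, let $\Uu_i^{\alpha+1}$ be the last state of side $i$.
\end{itemize}
This completes the definition of the process.

Suppose that $E_\chi$ is applied to $M_\gamma$ in one of the coarse trees, and that $E_\gamma$ was appended at stage $\beta$. Let $\kappa=\crit(E_\chi)$. Then
\begin{equation}\tag{$\ddagger$}
\kappa\text{ is inaccessible in }M_\gamma\text{, and is a limit cardinal of }S_\beta\text{; so }\kappa\leq\lambda_\beta.
\end{equation}
This is because $M_\gamma$ and $M_\chi$ have the same $V_{\kappa+1}$, while $S_\beta\in M_\gamma$ and $\kappa\leq\nu(F_\gamma)<\theta_\beta$.

A trace of a coarse side along $Q_\alpha$ is \emph{faithful} iff the following holds. Whenever it drops at some $\rho<\sigma_\alpha$ to $q$, that side also dropped at $\rho$ to $q$ in the descent of the first stage $\beta$ with $\rho<\sigma_\beta$. A faithful trace may omit drops.

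\begin{clm}\label{clm:agree}
For every $\alpha<\upsilon^+$:
\begin{itemize}
\item[(1)] $Q_\beta\sq Q_\alpha$ for all $\beta<\alpha$.
\item[(2)] Every state of stage $\alpha$ has a faithful trace along $Q_\alpha$.
\item[(3)] The lists of stage $\alpha$ are finite.
\end{itemize}
\end{clm}
\begin{proof}
We argue by induction, using the following.

\begin{sclm*}
Suppose (1) and (2) hold through stage $\beta$. Consider a configuration which extends that of stage $\beta$ by extenders $E$ with $\lambda(E)\geq\lambda_\beta$, and whose final constructions have faithful traces along $Q_\beta$. Then below $\sigma_\beta$ its descent forms the same premice as that of stage $\beta$, with the coarse sides following those traces. At step $\sigma_\beta$ it forms some $S$ with $Q_\beta\sq S$.
\end{sclm*}
\begin{proof}
Suppose the descent has reached a step $\rho<\sigma_\beta$ as stated, and let $\theta=(\rho^+)^{Q_\beta}$. The fine sides are as at stage $\beta$. So is the test for validity, since $\rho\leq\lambda_\beta$ if $\rho$ is a limit cardinal. Hence the segments of $Q_\beta$ projecting to $\rho$ are valid proper segments of all current models. Their heights are cofinal in $\theta$.

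So the step forms $Q_\beta||\theta$, unless the current models share a proper segment of height $\geq\theta$ which projects to $\rho$. In that event all the traces drop at $\rho$ to the same $q$, and the fine sides dropped to $q$ at stage $\beta$. Let $\beta_0$ be the first stage with $\rho<\sigma_{\beta_0}$. By faithfulness and (1), all sides dropped at $\rho$ to $q$ at stage $\beta_0$. This contradicts $(\dagger)$.

So the step forms $Q_\beta||\theta$. The coarse $P_i'$ are the next models of the traces, so they have $\theta$ as a cardinal, and the descent goes on. At step $\sigma_\beta$, the argument of the first paragraph gives $Q_\beta\sq S$.
\end{proof}

Let $\beta<\alpha$. We check that $\Uu_i^\alpha$ has a faithful trace along $Q_\beta$. If $\Uu_i^\alpha$ is a state of some stage in $[\beta,\alpha)$, this follows by induction.

Otherwise $\Uu_i^\alpha$ ends with a limit branch $b$. By Lemma \ref{lem:tree}, the critical points along $b$ eventually exceed $\sigma_\beta$. Choose $\gamma\in b$ beyond that point, with $E_\gamma$ appended at a stage $\beta'\geq\beta$, such that the extender applied to $M_\gamma$ along $b$ has the least critical point $\kappa$ of those remaining. By $(\ddagger)$ and (2), the construction of $M_\gamma$ has a trace along $X=Q_{\beta'}|\kappa$ all of whose drops are faithful. Also $Q_\beta\sq i_{\gamma,b}(X)$. Now apply Remark \ref{rem:transfer}.

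So the Subclaim applies to stage $\alpha$ and each $\beta<\alpha$. This gives (1). It also gives (2) for the first states, since for any $\rho<\sigma_\alpha$ not below an earlier $\sigma_\beta$, stage $\alpha$ is itself the first stage.

Now suppose a state is obtained by appending $E_\chi$, which is applied to $M_\gamma$. Let $\kappa=\crit(E_\chi)$ and $X=S_\alpha|\kappa$. By $(\ddagger)$, (1) and induction, the construction of $M_\gamma$ has a trace along $X$ all of whose drops are faithful. So the construction of $M_{\chi+1}$ has a trace along $Y=i_{\gamma,\chi+1}(X)=i_{E_\chi}^{M_\chi}(X)$, with the same drops. By Lemma \ref{lem:factor}, $Q_\alpha\sq Y$. This proves (2).

If a list were infinite, then $\Sigma_i$ would provide a wellfounded branch using infinitely many of its extenders. By $(\ddagger)$ these have critical points $\leq\lambda_\alpha$, contradicting Lemma \ref{lem:tree}.
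\end{proof}

In case (II) we have $\theta_\alpha<\theta_{\alpha+1}$. To see this, apply the Subclaim to stage $\alpha+1$ and consider step $\mu_\alpha$. If a candidate was chosen, it is a valid common proper segment, so the step forms a premouse of height $>\theta_\alpha$. If none was chosen and the step forms $S_\alpha$, then no coarse $P_i'$ is active at $\theta_\alpha$, so the descent is not stuck there.

Thus, in all three cases, every stage appends at least one extender.

\begin{clm}\label{clm:gen}
In each coarse tree, if $\gamma+1$ precedes $\chi+1$ in the tree order, then $\nu(F_\gamma)\leq\crit(E_\chi)$.
\end{clm}
\begin{proof}
We use induction on $\chi$. Let $\kappa=\crit(E_\chi)$ and $\gamma'=\pred(\chi+1)$, and suppose $\kappa<\nu(F_\gamma)$.

Suppose first that $\gamma'$ is a limit. Every $\delta\in[\gamma+1,\gamma')$ lies in $[\pred(\varepsilon+1),\varepsilon]$ for some $\varepsilon+1>\gamma+1$ on the branch to $\gamma'$. By induction $\crit(E_\varepsilon)>\kappa$. So $\kappa<\rho(E_\delta)$ and $\kappa\leq\nu(F_\delta)$ for all such $\delta$. This contradicts the minimality of $\gamma'$.

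So $\gamma'$ is a successor, and by induction we may assume $\gamma'=\gamma+1$. By minimality, $\rho(E_\gamma)\leq\kappa$. Let $N$ and $N^*$ be the exit premice at $\gamma$ and $\chi$, and let $\lambda=\lambda(N)$. As $\kappa$ is inaccessible in $M_{\gamma+1}$ and $\kappa<\nu(F_\gamma)$, the factor map of Lemma \ref{lem:factor} shows that $\kappa$ is a limit cardinal of $N$. So $\kappa\leq\lambda$.

By Claim \ref{clm:agree}, $N||\eta(N)\sq N^*$. Let $\tau=(\lambda^+)^{N^*}$. If $\nu(F_\chi)\leq\tau$, let $N'=N^*$. Otherwise $\tau$ is a cardinal of $N^*$, and the ISC gives $N'\pins N^*$ with $\nu(F^{N'})=\tau$ and $F^{N'}\rest\tau\sub F_\chi$. In either case $N'||\eta(N)=N||\eta(N)$.

Let $E'=E_\chi\rest\nu(F^{N'})$. Both $N'$ and $E'$ are coded in $V_{\lambda+\om}^{M_\chi}$. So by Lemma \ref{lem:tree} they belong to $U=\Ult(M_\gamma,E_\gamma)$, and to $M_{\gamma+1}$, which has the same $V_{\lambda+\om}$ as $U$. Since $\Ult(M_{\gamma+1},E_\chi)$ is wellfounded, $E'$ is an extender in $M_{\gamma+1}$, and hence in $U$. Weak reasonableness in $M_\gamma$ now gives $\kappa<\rho(E_\gamma)$, a contradiction.
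\end{proof}

We can now reflect. For coarse $i$, let $\Tt_i$ be the union of the $\Uu_i^\alpha$. Some such tree has length $\upsilon^+$, and $\Sigma_i$ gives it a wellfounded branch. So by $(\ddagger)$ and Lemma \ref{lem:tree}, $\sigma_\alpha$ is not eventually constant. Hence $Q=\bigcup_\alpha Q_\alpha|\sigma_\alpha$ has height $\upsilon^+$, and $Q_\alpha\sq Q$ for all $\alpha$.

For fine $i$, let $\Tt_i$ be the union over $\alpha$ of the trees present at step $\sigma_\alpha$ of stage $\alpha$. These cohere, by the Subclaim. The passive part of each exit premouse of $\Tt_i$ is a cardinal segment of $Q$.

All models involved have size $\leq\upsilon$, so every $\Tt_i$ has length $\upsilon^+$. Let $b_i=\Sigma_i(\Tt_i)$ and $B=B(\vec\Tt)$.

Let $\pi:H\to V_\Theta$ be elementary, where $\Theta$ is large, $H$ is transitive of size $\upsilon$, $\crit(\pi)>\upsilon$, and all these objects are in the range. Let $\kappa=\crit(\pi)$. As usual, $\kappa\in b_i$, there is no drop on $b_i$ beyond $\kappa$, and $i^{\Tt_i}_{\kappa,b_i}$ agrees with $\pi$.

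Let $E_i$ be the extender applied to the $\kappa$th model along $b_i$. From here on, $N_i$ denotes its exit premouse, $F_i=F^{N_i}$, and $\nu_i=\nu(F_i)$. For coarse $i$, let $\beta_i$ be the stage at which $E_i$ was appended. By Claim \ref{clm:gen} for coarse sides, and by normality for fine ones,
\[X\in(F_i)_a\iff a\in\pi(X)\qquad\text{for all }a\in[\nu_i]^{<\om}\text{ and }X\in N_i\text{ with }X\sub[\kappa]^{|a|}.\]
Also $N_i|\kappa=Q|\kappa$. So there is an elementary $k_i:i_{F_i}(Q|\kappa)\to Q$, given by $k_i([a,f])=\pi(f)(a)$, which is the identity below $\nu_i$.

Call $i$ \emph{total} iff $(\kappa^+)^{N_i}=(\kappa^+)^Q$. Fine sides are total. If $i$ is not total, then $k_i$ moves $(\kappa^+)^{N_i}$, so $N_i$ is type 1. If $i$ and $k$ are total, then $\nu_i=\nu_k$ implies $N_i=N_k$, and by the ISC, $\nu_i<\nu_k$ implies $N_i\prec N_k$.

\begin{clm}\label{clm:fine}
Let $i$ be coarse. At the last step of the descent of stage $\beta_i$, the premouse $N_i$ is valid, and $P_j'=N_i$ for every fine side $j$.
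\end{clm}
\begin{proof}
For validity we may assume that $\nu_i$ is inaccessible in $N_i$. Then $\nu_i=\lambda_{\beta_i}$, so $B\cap\nu_i^3$ is the set used in that step. Also $A\sub\kappa$. Consider an axiom given by $\vec\varphi$, and suppose that $(A,B)$ satisfies $i_{F_i}(\vec\varphi)_\xi$ for some $\xi<\nu_i$. This formula is fixed by $k_i$, so it equals $\pi(\vec\varphi)_\xi$. By the elementarity of $\pi$, $(A,B\cap\kappa^3)$ satisfies a member of $\vec\varphi$. So the axiom holds.

Now let $j$ be fine. We claim that $N_i=N_j$ or $N_i\prec N_j$. If $i$ is not total, this is Lemma \ref{lem:partial}. If $i$ is total, we need only rule out $\nu_j<\nu_i$. In that case $F_j\rest\nu_j$ belongs to $N_i$ and is fixed by $k_i$, so it belongs to $Q$. But it collapses $\lh(F_j)$, which is a cardinal of $Q$.

So there is a tree via $\Sigma_j$ whose last model has $N_i$ as a segment. If $N_i\ins N_j$, cut $\Tt_j$ at the model from which $F_j$ is taken. Otherwise, cut $\Tt_j$ at its first extender of length $>\nu_i$ and append the active extender of $N_j|\nu_i$. Cutting further if necessary, we may assume that the tree uses only extenders of length $<\theta=\OR^{N_i}$.

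The tree of side $j$ at the last step of stage $\beta_i$ also uses only such extenders, and the two last models agree strictly below $\theta$. So the two trees are equal. For at a first divergence, the shorter of the extenders would be indexed at a level which is active in one last model and passive in the other. It follows that $P_j'=N_i$.
\end{proof}

We finish by considering the three cases.

\medskip\noindent\emph{Case (I).} Let $i$ be the coarse side. At the last step of stage $\beta_i$ we have $P_i'=N_i$. So by Claim \ref{clm:fine} the descent halts, a contradiction.

\medskip\noindent\emph{Case (II).} Here $S_\alpha\sq Q$ for all $\alpha$. So every side is total, and every $N_k$ agrees with $Q$ strictly below its height. Choose a coarse $i$ with $\nu_i$ least, and let $\beta=\beta_i$ and $\mu=\mu_\beta$. For every side $k$, either $N_i=N_k$ or $N_i\prec N_k$; for fine $k$ this was shown in the proof of Claim \ref{clm:fine}. If $\nu_i$ is a limit ordinal then it equals $\mu$, a cardinal of $Q$, and so it indexes no extender. Hence $N_i\prec N_k$ implies $N_i\pins Q$. This leaves two subcases.

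Suppose that $N_i\pins Q$. Then $N_i\pins S_{\beta+1}$, so at stage $\beta$ every side passed to a state which shows $N_i$ properly. Thus $N_i$ was the chosen candidate. Let $\Vv$ be the state to which $E_i$ was appended. It shows $N_i$ and precedes $\Uu_i^{\beta+1}$, so it does not show $N_i$ properly. That is, its trace assigns $N_i$ to $\mu$. As $\rho_\om^{N_i}=\mu$, the trace has not dropped below $\mu$. So $N_i$ is the last model of the final construction of $\Vv$.

Now take $\Vv$ on side $i$, take $\Uu_k^{\beta+1}$ on each other coarse side $k$, and take the fine trees of stage $\beta$. With $P=N_i$, these satisfy (a)--(c), a contradiction.

Suppose instead that $N_k=N_i$ for all $k$. As the $\theta_\alpha$ are strictly increasing, $\beta_k=\beta$ for all coarse $k$. Let $\Vv_k$ be the state to which $E_k$ was appended. It shows $N_i$ and precedes $\Uu_k^{\beta+1}$. By Claim \ref{clm:fine}, the fine sides also show $N_i$, and $N_i$ is valid.

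If all of these show $N_i$ properly, then $N_i$ is a candidate. Then $\Uu_{i_0}^{\beta+1}$ comes no later than $\Vv_{i_0}$, which is false. So one of them shows $N_i$ but not properly. Consider the descent of the configuration $\langle\Vv_k\rangle_k$. By the Subclaim it reaches step $\mu$, where some current model is $N_i$ itself. So that step forms $S_\beta$, every $P_k'$ equals $N_i$, and the descent halts. This is a contradiction.

\medskip\noindent\emph{Case (III).} Choose a coarse $i$ with $\beta=\beta_i$ least. Let $S=S_\beta$ and $\lambda=\lambda_\beta$. Fix any coarse $k$. In $\Tt_k$, let $\gamma$ be the last node of $\Uu_k^\beta$, and let $\chi\geq\gamma$ be the node at which $E_k$ is taken. We show that $N_i$ is certified in $M_\gamma$.

Let $\iota$ be the least inaccessible of $M_\gamma$ above $\lambda$. It exists because $E_\gamma$ certifies its exit premouse. Since $S\in M_\gamma$, we have $\theta_\beta<\iota$. By induction on $\delta\in[\gamma,\chi]$, we have $V_\iota^{M_\delta}=V_\iota^{M_\gamma}$ and $\rho(E_\delta)\geq\iota$. Moreover $i_{E_\delta}(\crit(E_\delta))>\iota$, as it is a limit of inaccessibles in the ultrapower.

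So by Lemma \ref{lem:tree}, $E'=E_k\rest\iota$ belongs to $M_\gamma$. Every $\om$-sequence from $V_\iota^{M_\gamma}$ which lies in $M_\gamma$ lies in $V_\iota^{M_\gamma}$. So $E'$ is an extender in $M_\gamma$, and its strength there is at least $\iota$.

Let $\kappa'$ be the critical point of the embedding along $b_k$ from $\chi+1$ onward. Then $\kappa'\geq\nu_k\geq\lambda$, and $\kappa'$ is inaccessible in $M_{\chi+1}$. So either $\kappa'=\lambda$ or $\kappa'\geq\iota$.

We claim that $\kappa'\geq\nu_i$. If not, then $\nu_k=\lambda<\nu_i$. So $\kappa<\lambda$, and both sides are total. By the ISC, $N_k\pins N_i$, and so $\OR^{N_k}<\eta(S)$. This contradicts $Q_\beta\sq S_{\beta_k}$.

Therefore $E_k\rest\nu_i$ is derived from $\pi$, and so $F_i\rest\nu_i\sub E'$. Thus $E'$ certifies $N_i$ in $M_\gamma$.

Now consider $P_k'$ at the last step of stage $\beta$. If $\theta_\beta$ were a cardinal of $P_k'$, then by (F1) and (F2), $S$ would be followed in the construction by $\J_1(S)$, contrary to maximality. If $P_k'$ is active of height $\theta_\beta$, then $P_k'=N_i$ by maximality. The only other possibility is $P_k'=S$.

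If $P_k'=N_i$ for all coarse $k$, then by Claim \ref{clm:fine} the descent halts. So $P_k'=S$ for some $k$. As $S$ is the passive part of an active premouse, $\rho_\om^S=\theta_\beta$. So side $k$ has not dropped, and $S$ is the last model of its final construction. Also, $S$ is a model of the final construction on every coarse side. Append $F_i$ to each fine tree of stage $\beta$. Then $P=S$ satisfies (a)--(c). This contradiction proves the theorem.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

We first show that the assumption ``(I), (II) or (III)'' cannot be omitted. The obstruction is a single inexact measure.

\begin{thm}\label{thm:two}
Let $R$ be a coarse premouse with infinitely many measurables below $\delta^R$. Then $R$ has strongly reasonable constructions $\CC$ and $\DD$, with $\DD$ exact, whose last models $P$ and $P^*$ have the following property. Whenever $i:R\to R'$ and $j:R\to R''$ are elementary and $R',R''$ are transitive, $i(P)$ is not a segment of any model of $j(\DD)$, and $j(P^*)$ is not a segment of any model of $i(\CC)$.
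\end{thm}
\begin{proof}
Work in $R$. Let $\kappa_0<\kappa_1<\cdots$ be the first $\om$ measurables, and let $U_n$ be a normal measure on $\kappa_n$.

Call a premouse \emph{small} iff none of its segments is an active premouse with two measurable cardinals. Let $Z$ be the least sound mouse which is not small; it is countable and iterable. In $Z$ and in small mice, all extenders are order zero measures.

Call a mouse $P$ \emph{aligned} iff its proper segments are small, $\OR^P<\sup_n\kappa_n$, and each measure of $P$ which is total over $P$ (including $F^P$) is the restriction of some $U_n$.

Here is a way to align measures. Let $q$ be a mouse of size $<\kappa_n$, and iterate a total measure of $q$ for $\kappa_n$ steps, reaching $q'$. Then $i_{U_n}(q')$ is the $i_{U_n}(\kappa_n)$th iterate, and $i_{U_n}\rest q'$ is the iteration map. So the image of the measure is the restriction of $U_n$, and its level is exact when backgrounded by $U_n$.

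\begin{clm*}
Every aligned $P$ is the last model of a construction with backgrounds derived from the $U_n$. All its other models are small mice. Each of its active models is exact, except possibly for segments of $P$ whose measures are total over $P$.
\end{clm*}
\begin{proof}
We use induction on the mouse order. We show that if $\rho$ is a cardinal or the height of $P$, then such a sequence of models leads from $P||\rho$ to $P$, with all its models agreeing with $P$ strictly below $\rho$.

Suppose we have reached $P||\theta$, where $\theta<\OR^P$. Let $\mu$ be the cardinality of $\theta$ in $P$. If $\theta=\mu$, let $q=P|\theta$ and pass to $\J_1(q)$.

Otherwise, let $q\pins P$ be least with $\OR^q\geq\theta$ and $\rho_\om^q=\mu$. We will have $\theta=(\mu^+)^q$. The total measures of $q$ with critical point $<\mu$ are total over $P$. Align the remaining ones, of which there are at most two, in increasing order and with ultrapowers of maximal degree. This gives a small aligned $q^*$ with $\core_\om(q^*)=q$ and $q^*||\theta=P||\theta$, in which $\theta$ is a cardinal or the height. By induction, a suitable sequence leads from $q^*||\theta$ to $q^*$. Append it, and then append $\J_1(q)$.

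In both cases we have reached $P||(\OR^q+\om)$. At limits, the lim inf is the union of the segments of $P$ reached so far. When we reach $P||\OR^P$, we add $F^P$ if $P$ is active.
\end{proof}

These constructions are strongly reasonable, since all their extenders are type 1.

Let $P^*$ be obtained by iterating the three total measures of $Z$ to $\kappa_0,\kappa_1,\kappa_2$. Let $\DD$ be the construction which the Claim gives for $P^*$. It is exact.

Let $K$ be the class left behind by iterating the least total measure of $Z$ through the ordinals. It is closed under sharps, and it is computed from $Z$ absolutely. So $i_{U_n}(K|\kappa_n)=K|i_{U_n}(\kappa_n)$ for each $n$. Also $K$ agrees with $P^*$ through their common value of $\kappa_0^+$.

Call a premouse $P$ \emph{deficient} iff there is an active $H\pins K$, whose critical point $\kappa$ is a cardinal of $K$, such that:
\begin{itemize}
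\item $H\pins P$ and $\OR^P=(\kappa^+)^K$;
\item $(\kappa^+)^H$ is a cardinal of $P$;
\item $P$ has no extenders indexed above $\OR^H$.
\end{itemize}

We now find a small aligned deficient mouse. Let $G\pins P^*$ be the level of the total measure on $\kappa_0$, and let $Y$ be the least active segment of $P^*$ above $G$. Then $\rho_\om^Y=(\kappa_0^+)^{P^*}$. Let $\bar Y$ be the collapse of the elementary hull of $\kappa_0+1$ in $Y$, and let $H$ be the collapse of $G$. By condensation, $\bar Y\pins K$. The measure of $H$ is total over $\bar Y$ and is the restriction of $U_0$. Iterate the top measure of $\bar Y$ past $(\kappa_0^+)^K$, and let $P$ be the segment of that height. Then $P$ is as desired. Let $\CC$ be the construction which the Claim gives for $P$.

All models of $\CC$ are small and $P^*$ is not. So $j(P^*)$ is not a segment of a model of $i(\CC)$.

The maps $i$ and $j$ fix $Z$, and deficiency is absolute. So it remains to show, in $R$, that no model $N$ of $\DD$ has a deficient segment. Suppose $P'\ins N$ is deficient, as witnessed by $H$ and $\kappa$. Let $\mu=(\kappa^+)^H<(\kappa^+)^K$.

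The least active segment $Y_0$ of $K$ above $H$ is the sound sharp of $H$, and $\OR^{Y_0}<(\kappa^+)^K$. Its passive part is a segment of $P'$. So $\mu$ is a cardinal of $Y_0$, and hence of $L[H]$.

Suppose $\mu$ is not a cardinal of $N$. Then $N$ has an active proper segment above $H$. The least such is also a sound iterable sharp of $H$, so it equals $Y_0$. But its height is at least $\OR^{P'}$, a contradiction.

So $\mu$ is a cardinal of $N$, and $\rho_\om^H=\mu$. The core map from $H$ to its resurrection fixes $\kappa$. So the resurrection has largest cardinal $\mu$, and by (F2) it equals $H$. Thus $H$ is a model of $\DD$, and $\kappa=\kappa_n$ for some $n$. By exactness, $\mu$ is a cardinal of $i_{U_n}(H|\kappa)=K|i_{U_n}(\kappa)$. This contradicts $\kappa<\mu<(\kappa^+)^K$.
\end{proof}

Finally we show that weak reasonableness cannot be omitted, even from case (I) with one mouse. The idea is that backgrounds of very low strength produce only simply definable iterations, and these cannot keep up with the iterates of $M_1^\#$.

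\begin{thm}\label{thm:weak}
Assume GCH and that there are two Woodin cardinals. Then there are a countable coarse premouse $S$, a construction $\DD$ of $S$ with an $(\om_1+1)$-strategy for $\DD$-trees, and a countable $(0,\om_1+1)$-iterable premouse $M$, such that no countable $\DD$-tree and countable tree on $M$ via its strategy satisfy \ref{thm:main}(a) and (b).
\end{thm}

We use two published results.
\begin{itemize}
\item Martin and Steel \cite[Theorem 4.3]{it}: a countable putative plus two tree on a countable model elementarily embeddable into some $V_\Theta$ has a maximal wellfounded branch or a wellfounded last model.
\item Hjorth \cite{hjorth} (see also \cite[\S1]{zhu}): in the direct limit of the countable iterates of $M_1$, the Woodin cardinal is the uniform indiscernible $u_\om$. So the corresponding direct limit for $M_1^\#$ has height at least $u_\om$.
\end{itemize}
The lifting argument below uses the standard techniques described in \cite{cummings}. The rank argument is in the spirit of \cite{hjorth}.

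\begin{proof}
Run the maximal construction, using backgrounds whose length is the least inaccessible above $\nu(F)$ and whose strength is at least that. It reaches a model which is not 1-small (\cite[\S\S11--12]{fsit}, \cite{many}). Let $\CC$ be the construction through the first such model. Take a Mahlo $\delta$ with $\CC\in V_\delta$, and an inaccessible $\Theta>\delta$. Let $S_0$ be the collapse of a countable elementary substructure of $V_\Theta$ containing these objects. We keep the names $\CC$ and $\delta$ for their collapses.

In $S_0$, let $\PP$ be the Easton product of the posets $\mathrm{Add}(\alpha^+,1)$, for inaccessible $\alpha<\delta$. Let $G$ be generic for $\PP$ over $S_0$.

\setcounter{clm}{0}
\begin{clm}
In $S_0[G]$, each background $E$ of $\CC$ lifts to an extender $E^+\supseteq E$ with $\rho(E^+)=\crit(E)+1$.
\end{clm}
\begin{proof}
Let $j:S_0\to W$ be the ultrapower map, $\kappa=\crit(E)$ and $\iota=\lh(E)$. Then
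\[j(\PP)=\PP\rest\iota\times\QQ\times j(\PP\rest[\kappa,\delta)),\]
where $\QQ$ is $\iota^+$-closed in $W$. We find a $W$-generic for each factor.

For the first, let $G'$ be $G\rest\iota$ with its $\kappa$th coordinate $g$ replaced by $\xi\mapsto g(2\xi)$.

For the second, let $W_0$ be the ultrapower by the measure derived from $j$ with seed $\iota$. Let $k:W_0\to W$ be the factor map, with $k(\iota_0,\QQ_0)=(\iota,\QQ)$. In $S_0$, the poset $\QQ_0$ is $\kappa^+$-closed and has only $\kappa^+$ dense subsets lying in $W_0$. So $S_0$ contains a $W_0$-generic for $\QQ_0$. Every element of $W$ has the form $k(f)(a)$ with $f$ defined on $[\iota_0]^{<\om}$, and $\QQ_0$ is $\iota_0^+$-closed in $W_0$. So the $k$-image of that generic generates a $W$-generic for $\QQ$.

For the third, $\PP\rest[\kappa,\delta)$ is $\kappa^+$-closed, so the $j$-image of $G\rest[\kappa,\delta)$ generates a $W$-generic.

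By Easton's lemma, the product $G^*$ of these three filters is $W$-generic, and it contains $j(p)$ for all $p\in G$. So $j$ lifts to a map $S_0[G]\to W[G^*]$. This is the ultrapower by a $(\kappa,\iota)$-extender $E^+$. The subsets of $\kappa^+$ in $W[G^*]$ lie in $W[G']\sub S_0[G']$, which does not contain $g$. So $\rho(E^+)=\kappa+1$.
\end{proof}

Let $\DD$ be $\CC$ with each $E$ replaced by $E^+$. This is a construction of $S_0[G]$.

\begin{clm}
A $\DD$-tree of limit length which has a cofinal wellfounded branch has no other cofinal branch. Choosing that branch is an $(\om_1+1)$-strategy for $\DD$-trees.
\end{clm}
\begin{proof}
Suppose $b\neq c$ are cofinal branches. Choose $\alpha_0+1\in b\setminus c$. Let $\alpha_{n+1}+1$ be the least node above $\alpha_n+1$ on the other branch. Then $\pred(\alpha_{n+1}+1)\leq\alpha_n$, so
\[\crit(E_{\alpha_{n+1}})<\rho(E_{\alpha_n})=\crit(E_{\alpha_n})+1.\]
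These critical points are therefore eventually constant. So each branch uses infinitely many extenders with the same critical point, and both are illfounded.

Given a putative $\DD$-tree, form a tree on $S_0$ with the same tree order, using $E$ in place of $E^+$. This is a plus two tree. We claim that its models $M_\alpha^0$ are the images of $S_0$ in the models $M_\alpha$ of the given tree.

Limit steps are clear. Suppose $E^+\in M_\alpha$ is applied to $M_\gamma$, and let $\kappa=\crit(E)$. Let $f:[\kappa]^n\to M_\gamma^0$ lie in $M_\gamma$. The forcing is the product of a poset of size $\kappa$ with a $\kappa^+$-closed one. So $f=h\circ f'$, where $h\in M_\gamma^0$ and $f':[\kappa]^n\to\kappa$. Now $f'\in M_\alpha$, and $E^+$ is a lift of $E$ there. So any ordinal represented by $f'$ in the $E^+$-ultrapower is also represented by a function in $V_{\kappa+1}^{M_\alpha^0}=V_{\kappa+1}^{M_\gamma^0}$. Hence the natural map from $\Ult(M_\gamma^0,E)$ to the image of $M_\gamma^0$ is onto, as required.

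So the models of the two trees have the same ordinals. By the first paragraph, every maximal branch is cofinal. The Martin--Steel theorem now gives iterability for countable trees.

Given a tree of length $\om_1$, collapse a countable elementary substructure containing it to a transitive $H$. The collapsed tree is an initial segment of the given one, so it has exactly one cofinal branch. By $\Sigma^1_1$ absoluteness and the homogeneity of the collapse forcing, that branch is in $H$. So the given tree has a cofinal branch, which is wellfounded since $\om_1$ is regular.
\end{proof}

For a countable $\DD$-tree $\Uu$ of successor length, let $N^\Uu$ be the last model of its final construction. If $\Uu'$ is $\Uu$ followed by a tree on its last model which uses the backgrounds of the final construction, then $\Uu'$ is again a $\DD$-tree. In this situation, with $i$ the iteration map between the last models, put
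\[(\Uu',\alpha')<(\Uu,\alpha)\iff\alpha'<i(\alpha),\]
for ordinals $\alpha\in N^\Uu$ and $\alpha'\in N^{\Uu'}$.

By Claim 2, this relation is wellfounded, and it is $\Sigma^1_2(z)$ in the codes, where $z$ is a real coding $(S_0[G],\DD)$. By the Kunen--Martin theorem, its rank is below $(\om_1^+)^{L[z]}<u_2$.

Each such $\Uu$ yields a countable coarse premouse and a construction which is iterable by the tail strategy. Suppose the theorem fails. Then each of these can be compared with each countable nondropping iterate $M$ of $M_1^\#$.

The only model of $\DD$ which is not 1-small is the last one. Its proper segments are 1-small, as are the proper segments and dropping iterates of $M$. So each comparison produces an extension $\Uu'$ of $\Uu$ such that $N^{\Uu'}$ is a nondropping iterate of $M$. In particular, some $N^\Uu$ is a nondropping iterate of $M_1^\#$.

Write $\pi_{M,M'}$ and $\pi_{M,\infty}$ for the maps of the direct limit system for $M_1^\#$. We show by induction on rank that if $N=N^\Uu$ belongs to this system, then $(\Uu,\alpha)$ has rank at least $\pi_{N,\infty}(\alpha)$.

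Let $\beta<\pi_{N,\infty}(\alpha)$. Choose a countable iterate $M$ of $N$ and $\bar\beta<\pi_{N,M}(\alpha)$ with $\pi_{M,\infty}(\bar\beta)=\beta$. Choose $\Uu'$ extending $\Uu$ such that $N'=N^{\Uu'}$ is an iterate of $M$, and let $\beta'=\pi_{M,N'}(\bar\beta)$. The coarse iteration map $i$ embeds $N$ elementarily into $N'$. So by the Dodd--Jensen lemma,
\[\beta'<\pi_{N,N'}(\alpha)\leq i(\alpha).\]
Thus $(\Uu',\beta')<(\Uu,\alpha)$, and by induction $(\Uu',\beta')$ has rank at least $\beta$. This completes the induction.

It follows that the direct limit has height less than $u_2$, contradicting Hjorth's theorem.
\end{proof}

\end{document}
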